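\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\title{Exact shortcuts and their limits for closed testing of all pairwise comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When all pairs among $k$ means are compared, closed testing gains power from the transitivity of equality. It needs one local test for every partition of the groups, and the cost of searching these partitions has confined it to small $k$. We show that the search can be avoided. Each partition is replaced by a completion whose local $p$-value is no smaller and whose blocks are consecutive in the observed order, apart from the pair under test. In balanced designs, this gives all adjusted $p$-values of the Bergmann--Hommel procedure, and of closed range tests with known variance, exactly in $O(k^6)$ operations. The exactly studentized range procedure can be evaluated in subexponential time, and to any fixed accuracy in polynomial time. For closed $F$ tests, $O(k^5)$ operations suffice with arbitrary sample sizes and unknown variance. The Bergmann--Hommel procedure also remains polynomial in unbalanced designs whose sample sizes belong to a fixed finite set. Correlation sets a limit to these results. At any fixed level, computing a single Bergmann--Hommel decision is NP-hard, even when the covariance matrix of the estimates is arbitrarily close to the identity.
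\end{abstract}
\noindent\textit{Some key words:}
Analysis of variance; Closed testing; Computational complexity; Family-wise error rate; Logically related hypotheses; Range test.

\section{Introduction}

Hypotheses of pairwise equality are logically related, since two means that equal a third also equal each other. The procedure of \citet{holm1979} ignores these relations, whereas closed testing \citep{marcus1976} uses them. \citet{shaffer1986} incorporated them into a Bonferroni step-down procedure, \citet{bergmann1988} gave the full Bonferroni closure, and \citet{royen1989} and \citet{westfall1997} also used the joint distribution of the statistics. The obstacle is computational. With $k$ groups, the intersection hypotheses correspond to the partitions of the groups, of which there are about $5\times10^{13}$ for $k=20$. The Bergmann--Hommel procedure is recommended for comparing classifiers \citep{garcia2008}, but a standard implementation stops at nine of them \citep{calvo2016}.

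One response is to prune the search. \citet{royen1990} proved an inequality for ranges that supports a fast algorithm for closed range tests, \citet{donoghue2004} implemented Shaffer's procedure through a graph search, and \citet{westfalltobias2007} used branch and bound for a truncated closure. We know of no polynomial bound for these algorithms, and of no polynomial algorithm for the full closure. Related optimization problems are better understood. Optimal groupings of points on a line are often consecutive and can then be found by dynamic programming \citep{fisher1958,bellman1973,hwang2012}. In particular, \citet{bonomo2015} maximized the number of within-block pairs over clique partitions of a unit interval graph. Ordered partitions have also been used for grouping means \citep{cox1982} and for inference on ranks \citep{almohamad2021}. Closure, however, requires the pair under test to share a block, and consecutive partitions then give the wrong answer.

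Our starting point is the completion argument that \citet{corradini2026} used for permutation maxT tests. They bound each local $p$-value by that of a canonical intersection, made up of a few retained hypotheses and a suffix of the observed order. We adapt this argument to partitions, retaining two groups and arranging the others in runs. This gives exact polynomial shortcuts for maximum statistics in balanced designs and for $F$ statistics in every one-way layout. A second exchange argument covers maximum statistics in unbalanced designs with a fixed set of sample sizes.

The exact shortcuts reproduce the full closure, so they inherit its power and its strong control of the family-wise error rate. We also show that, unless $\mathrm P=\mathrm{NP}$, no exact polynomial shortcut for the Bergmann--Hommel procedure extends to correlated estimates. Two narrower questions remain open and are stated in Section~\ref{sec:discussion}.

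\section{Pairwise comparisons and closed testing}\label{sec:setup}
Let $X_1,\ldots,X_k$ be independent, with $X_g\sim N(\mu_g,\sigma^2v_g)$ and $v_g$ known. In a one-way layout, $v_g$ is the reciprocal of a sample size. Let $\hat\sigma$ be an independent estimate of $\sigma$ such that $S=\hat\sigma/\sigma$ satisfies $\nu S^2\sim\chi^2_\nu$. Known variance is the case $S=1$. The design is balanced if all $v_g$ are equal.

The elementary hypotheses are $H_{ab}:\mu_a=\mu_b$. Each intersection of them is a hypothesis $H_\pi$, stating that the means are constant within every block of a partition $\pi$ of $\{1,\ldots,k\}$. Write $|\pi|$ for the number of blocks, $\lambda(\pi)$ for the multiset of block sizes, and $a\sim b$ when $a$ and $b$ share a block. Given local $p$-values $p_\pi$, the adjusted $p$-value is
\begin{equation}\label{eq:closure}
 \widetilde p_{ab}=\max_{\pi:\,a\sim b}p_\pi .
\end{equation}
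Let $\pi_0$ be the partition determined by the true means. A true $H_{ab}$ can be rejected at level $\alpha$ only if $p_{\pi_0}\leq\alpha$, so valid local tests give strong family-wise error control.

Put
\[
 T_{gh}=\frac{|X_g-X_h|}{\hat\sigma(v_g+v_h)^{1/2}},\qquad D_\pi=\max_{g\sim h}T_{gh},
\]
and let $\cD$ be the set of the at most $k(k-1)/2$ values $T_{gh}$ with $g\neq h$. A local test is of maximum type if
\begin{equation}\label{eq:maxtype}
 p_\pi=\Psi\{D_\pi,\lambda(\pi)\},
\end{equation}
where $\Psi$ is nonincreasing in its first argument. It is additive if, in addition, $\Psi(d,\lambda)=\psi_d\{\sum_{n\in\lambda}f_d(n)\}$ for some $f_d$ with values in $[0,\infty]$ and some nondecreasing $\psi_d$.

There are three main examples. Let $p(d)$ be the null probability that $T_{gh}\geq d$, and let $G_n(d)$ be the probability that the range of $n$ independent standard normal variables is at most $2^{1/2}d$. Define
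\begin{equation}\label{eq:examples}
 \begin{split}
 \Psi^{\mathit{Bon}}(d,\lambda)&=\min\Bigl\{1,\ p(d)\sum_{n\in\lambda}\binom n2\Bigr\},\\
 \Psi^{\mathit{range}}(d,\lambda)&=1-E\prod_{n\in\lambda}G_n(dS),\qquad
 \Psi^{\mathit{prod}}(d,\lambda)=1-\prod_{n\in\lambda}E\,G_n(dS).
 \end{split}
\end{equation}
Closure of $\Psi^{\mathit{Bon}}$ is the Bergmann--Hommel procedure. Its multiplier is the number of within-block pairs, which we denote by $N(\pi)$. In a balanced design, $\Psi^{\mathit{range}}$ gives the exact $p$-value of $D_\pi$. The factors $G_n(dS)$ are all nondecreasing in $S$, so $\Psi^{\mathit{prod}}\geq\Psi^{\mathit{range}}$ \citep{kimball1951}, with equality for known variance. Both $\Psi^{\mathit{Bon}}$ and $\Psi^{\mathit{prod}}$ are additive, the latter with $f_d(n)=-\log E\,G_n(dS)$.

In the upper bounds below, an arithmetic operation, a comparison or an evaluation of one of these functions counts as one operation. All shortcut identities hold for every dataset and do not use normality.

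\section{Balanced designs}\label{sec:balanced}
\subsection{Ordered completions}
Throughout this section the design is balanced. The completions of \citet{corradini2026} add less significant hypotheses to an intersection without changing its observed maximum. This is not possible here in general, because adding pairs can force a more significant pair into the intersection by transitivity. We instead keep the block sizes fixed, and with them the null distribution, while making sure that the observed maximum does not increase.

Fix a pair $\{a,b\}$. Order the other groups as $X_{j_1}\leq\cdots\leq X_{j_{k-2}}$, resolving ties by index. A run is a set $\{j_{s+1},\ldots,j_t\}$ with $0\leq s\leq t\leq k-2$. Call a partition \emph{ordered} if $a\sim b$ and each block becomes a run, possibly empty, when $a$ and $b$ are deleted.

\begin{lemma}\label{lem:completion}
For every partition $\pi$ with $a\sim b$, there is an ordered partition $\pi'$ such that $\lambda(\pi')=\lambda(\pi)$ and $D_{\pi'}\leq D_\pi$. Hence $p_{\pi'}\geq p_\pi$ for every local test of maximum type.
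\end{lemma}
\begin{proof}
List the blocks $B_1,\ldots,B_q$ of $\pi$ so that their smallest estimates satisfy $y_1\leq\cdots\leq y_q$. Let $\Delta$ be the largest range of the estimates within a block. The estimates in $B_i$ then lie in $[y_i,y_i+\Delta]$. Put $n_i=|B_i\setminus\{a,b\}|$. Leave $a$ and $b$ in their block, and reassign the other groups in observed order, the first $n_1$ to block 1, the next $n_2$ to block 2, and so on. The resulting partition $\pi'$ is ordered and has the same block sizes.

Suppose that $j_t$ is assigned to block $i$, so that $n_1+\cdots+n_{i-1}<t\leq n_1+\cdots+n_i$. Among the $k-2$ ordered groups, at least $t$ belong to $B_1\cup\cdots\cup B_i$, and their estimates are at most $y_i+\Delta$. Thus $X_{j_t}\leq y_i+\Delta$. At least $k-1-t$ belong to $B_i\cup\cdots\cup B_q$, and their estimates are at least $y_i$. Thus $X_{j_t}\geq y_i$. The new block $i$ therefore still lies in $[y_i,y_i+\Delta]$. Since all standard errors are equal, $D_{\pi'}\leq D_\pi$.
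\end{proof}

The same proof applies when no pair is retained, in which case every block of $\pi'$ is a run of the $k$ ordered groups.

\subsection{The polynomial shortcut}
There are exponentially many ordered partitions, but they are the paths of a small acyclic graph. Its nodes are the pairs $(t,e)$, with $0\leq t\leq k-2$ and $e\in\{0,1\}$, and its arcs represent blocks:
\begin{equation}\label{eq:graph}
 \begin{aligned}
 (s,e)\to(t,e)&:\quad\{j_{s+1},\ldots,j_t\}&&(s<t),\\
 (s,0)\to(t,1)&:\quad\{j_{s+1},\ldots,j_t\}\cup\{a,b\}&&(s\leq t).
 \end{aligned}
\end{equation}
Each path from $(0,0)$ to $(k-2,1)$ gives an ordered partition, and each ordered partition arises from such a path. The size of an arc is the size of its block. Its range is the largest $T_{gh}$ within the block, which can be read from the ends of the run and from $X_a$ and $X_b$.

For an additive test and $d\geq T_{ab}$, keep the arcs of range at most $d$ and give an arc of size $n$ the weight $f_d(n)$. Let $W_{ab}(d)$ be the largest weight of a path from $(0,0)$ to $(k-2,1)$. Such a path exists, because $\{a,b\}$ can be combined with singletons.

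\begin{theorem}\label{thm:balanced}
In a balanced design, the full closure of any additive local test satisfies
\begin{equation}\label{eq:shortcut}
 \widetilde p_{ab}=\max_{d\in\cD:\,d\geq T_{ab}}\psi_d\{W_{ab}(d)\}.
\end{equation}
One adjusted $p$-value requires $O(k^4)$ operations, and all of them require $O(k^6)$. This covers the Bergmann--Hommel procedure, the closure of $\Psi^{\mathit{prod}}$ and the exact closed range procedure with known variance.
\end{theorem}
\begin{proof}
Let $a\sim b$ in $\pi$ and put $d=D_\pi$. Then $d\in\cD$ and $d\geq T_{ab}$. The completion in Lemma~\ref{lem:completion} is a path with all ranges at most $d$ and with weight $\sum_{n\in\lambda(\pi)}f_d(n)$. Hence $p_\pi\leq\psi_d\{W_{ab}(d)\}$.

Conversely, a path attaining $W_{ab}(d)$ gives a partition $\pi$ with $a\sim b$ and $D_\pi\leq d$. Monotonicity of $\Psi$ yields
\[
 \psi_d\{W_{ab}(d)\}=\Psi\{d,\lambda(\pi)\}\leq p_\pi\leq\widetilde p_{ab}.
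\]
This proves \eqref{eq:shortcut}. The graph is acyclic and has $O(k^2)$ arcs, so one forward pass finds $W_{ab}(d)$ in $O(k^2)$ operations. There are $O(k^2)$ thresholds and $O(k^2)$ pairs.
\end{proof}

For an example with eight groups and known variance, suppose that the estimates, in units of the standard error of a difference, are
\[
 0,\quad1.5,\quad1.5,\quad1.5,\quad3,\quad4.5,\quad4.5,\quad4.5.
\]
Consider the Bonferroni closure for $H_{15}$, where $T_{15}=3$ and $p(3)=0.0027$. At $d=3$, the block containing groups 1 and 5 can take $0$, $1$, $2$ or $3$ of the groups $2,3,4$. Placing the remaining groups in one block gives $16$, $13$, $12$ or $13$ pairs, respectively. The threshold $d=4.5$ contributes only $28p(4.5)<0.001$. Thus $\widetilde p_{15}=16p(3)=0.043$, attained at $\{1,5\},\{2,3,4,6,7,8\}$. The procedures of Holm and Shaffer use the multipliers $25$ and $21$, and neither rejects at level $0.05$. Searching only the partitions that are consecutive in all eight groups would give $13p(3)=0.035$, which is too small.

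The step-down procedures of \citet{shaffer1986} and \citet{westfall1997} use only the threshold $d=T_{ab}$ at the step for $H_{ab}$. With additive local tests and distinct statistics, each step is one longest-path computation, with no retained pair in Shaffer's case. These procedures therefore take $O(k^4)$ operations in total. The shortcuts also apply to the differences of average ranks used by \citet{garcia2008}, since these have a common standard error.

\subsection{Exact studentization}
With estimated variance, $\Psi^{\mathit{range}}$ is a mixture of products, and the preceding additive representation is lost. Lemma~\ref{lem:completion} still applies.

\begin{proposition}\label{prop:student}
Suppose that the design is balanced.
\begin{enumerate}
\item[(i)] For any local test of maximum type, all adjusted $p$-values can be computed exactly in $\exp\{O(k^{1/2})\}$ operations.
\item[(ii)] For $\Psi^{\mathit{range}}$ and any fixed integer $J\geq2$, values $\bar p_{ab}$ satisfying $\widetilde p_{ab}\leq\bar p_{ab}\leq\widetilde p_{ab}+2/J$ can be computed in a number of operations polynomial in $k$.
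\end{enumerate}
\end{proposition}
\begin{proof}
For (i), let $D_{ab}(\lambda)$ be the smallest $D_\pi$ among partitions with $a\sim b$ and block sizes $\lambda$. Then $\widetilde p_{ab}=\max_\lambda\Psi\{D_{ab}(\lambda),\lambda\}$, where $\lambda$ ranges over the attainable multisets. By Lemma~\ref{lem:completion}, each minimum is attained by a path in \eqref{eq:graph}. At every node, and for every multiset of arc sizes leading to it, store the smallest attainable maximum of the arc ranges. One forward pass computes these values. The multisets at $(t,e)$ are integer partitions of $t+2e\leq k$, and there are $\exp\{O(k^{1/2})\}$ of these.

For (ii), let $s_j$ be the $j/J$ quantile of $S$, for $j=1,\ldots,J-1$. Any nondecreasing $\phi$ with values in $[0,1]$ satisfies
\[
 0\leq E\phi(S)-\frac1J\sum_{j=1}^{J-1}\phi(s_j)\leq\frac1J .
\]
Fix $d\in\cD$ with $d\geq T_{ab}$, and keep the arcs of range at most $d$. Along a path, carry the $J-1$ running products of the factors $G_n(ds_j)$, rounding each down to a multiple of $1/(Jk)$ after every arc. There are at most $k$ arcs and every factor is at most one, so each product is underestimated by at most $1/J$. If $z_1,\ldots,z_{J-1}$ are the final values for a path with sizes $\lambda$, then
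\[
 \Psi^{\mathit{range}}(d,\lambda)\leq1-\frac1J\sum_{j=1}^{J-1}z_j\leq\Psi^{\mathit{range}}(d,\lambda)+\frac2J .
\]
At most $(Jk+1)^{J-1}$ rounded vectors can occur at a node, so a forward pass lists them all in polynomial time. Let $\bar p_{ab}$ be the maximum of the middle expression over the final vectors and over $d$. As in Theorem~\ref{thm:balanced}, the corresponding maximum of $\Psi^{\mathit{range}}(d,\lambda)$ is $\widetilde p_{ab}$.
\end{proof}

For $k=30$, part (i) needs at most $5604$ local $p$-values for each pair, whereas the number of partitions exceeds $10^{23}$. Part (i) also covers discrete data whenever the null distribution of $D_\pi$ depends only on $\lambda(\pi)$. Ties may then be randomized, provided that one uniform variable $U$ serves all partitions, as in \citet{corradini2026}. For fixed $U$, the randomized $p$-value is a convex combination of a strict and an inclusive tail, and is again of the form \eqref{eq:maxtype}.

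\section{Unbalanced designs}\label{sec:unbalanced}
\subsection{Closed $F$ tests}
We now allow arbitrary $v_g$. Put $w_g=1/v_g$, let $\bar X_B$ be the weighted mean of the estimates in $B$, and define
\[
 R_\pi=\sum_{B\in\pi}\sum_{g\in B}w_g(X_g-\bar X_B)^2,\qquad
 p_\pi=\bar F_{k-|\pi|,\nu}\left\{\frac{R_\pi}{(k-|\pi|)\hat\sigma^2}\right\},
\]
where $\bar F_{r,\nu}$ is the upper tail of the $F$ distribution. This local test is exact. Its null distribution depends only on $|\pi|$, so a completion need only preserve the number of blocks.

Replace $a$ and $b$ by one point with weight $w_a+w_b$ at $\bar X_{\{a,b\}}$, and sort the resulting $k-1$ points. Let $c(s,t)$ be the weighted sum of squares of the points in positions $s+1,\ldots,t$ about their weighted mean. Set
\begin{equation}\label{eq:recursion}
 C_1(t)=c(0,t),\qquad C_q(t)=\min_{q-1\leq s<t}\{C_{q-1}(s)+c(s,t)\}\quad(2\leq q\leq t\leq k-1).
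\end{equation}
This is the classical recursion for clustering on a line \citep{fisher1958,bellman1973}, applied after merging the pair.

\begin{theorem}\label{thm:F}
For arbitrary sample sizes, the full closure of the $F$ tests satisfies
\[
 \widetilde p_{ab}=\max_{1\leq q\leq k-1}\bar F_{k-q,\nu}\left\{\frac{R_{ab}+C_q(k-1)}{(k-q)\hat\sigma^2}\right\},
 \qquad R_{ab}=\frac{(X_a-X_b)^2}{v_a+v_b}.
\]
One adjusted $p$-value requires $O(k^3)$ operations, and all of them require $O(k^5)$.
\end{theorem}
\begin{proof}
For every $\theta$,
\[
 w_a(X_a-\theta)^2+w_b(X_b-\theta)^2=R_{ab}+(w_a+w_b)(\bar X_{\{a,b\}}-\theta)^2 .
\]
Partitions with $a\sim b$ thus correspond to partitions of the $k-1$ points with the same number of blocks, and the two sums of squares differ by $R_{ab}$.

Take a partition of these points into $q$ blocks. Assign each point to the nearest of the distinct block means, preferring the smaller mean in a tie. The nonempty classes are consecutive. Neither this assignment nor recomputing the means increases the sum of squares. If fewer than $q$ classes remain, split them into consecutive pieces until there are $q$. This is possible because $q\leq k-1$, and it does not increase the sum of squares either.

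The minimum over $q$-block partitions is therefore attained by a consecutive partition. It equals $C_q(k-1)$, since \eqref{eq:recursion} minimizes over the last block. For fixed $q$, the local $p$-value decreases with $R_\pi$, which proves the identity. Cumulative sums give each $c(s,t)$ in constant time, so \eqref{eq:recursion} takes $O(k^3)$ operations.
\end{proof}

The adjusted $p$-value of any intersection $H_\pi$ is obtained in the same way, by first merging each block of $\pi$ into one point.

\subsection{Maximum statistics}
With unequal variances, sorting the groups can increase $D_\pi$, and Lemma~\ref{lem:completion} fails. We instead hold the threshold fixed and enlarge the intersection by moving groups into larger blocks. This limits the number of blocks that can overlap.

\begin{theorem}\label{thm:unbalanced}
Fix a finite set $\cV\subset(0,\infty)$. If every $v_g$ belongs to $\cV$, all adjusted $p$-values of the Bergmann--Hommel procedure can be computed exactly in a number of operations polynomial in $k$.
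\end{theorem}
\begin{proof}
Fix $\{a,b\}$ and $d\in\cD$ with $d\geq T_{ab}$. Call $g$ and $h$ compatible if $T_{gh}\leq d$, and call a partition admissible if all pairs within blocks are compatible. Let $N_{ab}(d)$ be the largest $N(\pi)$ over admissible partitions with $a\sim b$. The two inequalities in the proof of Theorem~\ref{thm:balanced} give $\widetilde p_{ab}=\max_d\min\{1,p(d)N_{ab}(d)\}$, so it suffices to compute $N_{ab}(d)$.

If $d=0$, the classes of equal estimates form an optimal partition. Otherwise put $x_g=X_g/(d\hat\sigma)$. Compatibility then means $|x_g-x_h|\leq r_{gh}$, where $r_{gh}=(v_g+v_h)^{1/2}$. Define
\[
 \varepsilon=\tfrac12\min_{u,v,v'\in\cV}\bigl\{(u+v)^{1/2}+(v+v')^{1/2}-(u+v')^{1/2}\bigr\}>0,
\]
and cut the line into half-open intervals of length $\varepsilon$. Call two groups alike if they have the same variance and lie in the same interval. The type of a block is the set of combinations of variance and interval that occur in it.

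We claim that if two blocks $B$ and $B'$ of an admissible partition have the same type, then some member of $B'$ is compatible with every member of $B$. Suppose not. Take $h'\in B'$ and an incompatible $g\in B$. By symmetry, assume that $x_{h'}>x_g$. Choose $h\in B$ alike to $h'$ and $g'\in B'$ alike to $g$. Then
\[
 x_{h'}-x_g>r_{gh}\geq x_{h'}-x_{g'},
\]
so $x_{g'}>x_g$. By assumption, some $i\in B$ is incompatible with $g'$. If $x_i>x_{g'}$, then $x_i-x_g>x_i-x_{g'}>r_{ig}$, which is impossible since $i,g\in B$. Hence $x_{g'}-x_i>r_{ig}$. Alike groups differ by less than $\varepsilon$, so
\[
 x_h-x_i>(x_{h'}-x_g)+(x_{g'}-x_i)-2\varepsilon>r_{gh}+r_{ig}-2\varepsilon\geq r_{ih}.
\]
This is impossible since $i,h\in B$, and the claim follows.

Moving a group from $B'$ to $B$ increases $N(\pi)$ by $|B|-|B'|+1$, which is positive when $|B|\geq|B'|$. In an optimal partition, the blocks other than that containing $a$ and $b$ therefore have distinct types.

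Now scan the groups in increasing order of $x_g$, and call a block open from its first member until its last. With $r=(2\max\cV)^{1/2}$, every block that is open at $g$ lies within distance $r$ of $x_g$. These blocks thus lie in a common set of at most $2\lceil r/\varepsilon\rceil+1$ intervals. An optimal partition consequently has at most
\[
 C=1+2^{|\cV|(2\lceil r/\varepsilon\rceil+1)}
\]
open blocks at any time, and $C$ depends only on $\cV$.

Dynamic programming over the scan completes the proof. A state lists at most $C$ open blocks, recording for each its current size and its first member of each variance. It also marks the block containing the earlier of $a$ and $b$, which must stay open until the later one joins it. The next group either opens a block or joins an open one, after which blocks may be closed. It may join a block exactly when it is compatible with the recorded members, because these are the farthest from it among the members with their respective variances. Joining adds the current block size to the pair count.

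There are at most $(C+1)(k+1)^{C(|\cV|+1)}$ states at each step. Every complete sequence of steps gives an admissible partition with $a\sim b$, and an optimal partition occurs among them. Keeping the largest pair count for each state therefore gives $N_{ab}(d)$.
\end{proof}

The degree of this polynomial is very large, so the result classifies the problem without supplying a practical algorithm. For unbalanced data, Theorem~\ref{thm:F} is the practical choice.

\section{Correlated estimates}\label{sec:hard}
Suppose now that $X\sim N(\mu,\Sigma)$ with $\Sigma$ known. Put $T_{gh}=|X_g-X_h|/(\Sigma_{gg}+\Sigma_{hh}-2\Sigma_{gh})^{1/2}$, and let $p(d)$ be the two-sided normal tail. The Bonferroni local tests remain valid.

Maximizing the number of within-block pairs over the clique partitions of an arbitrary graph is NP-hard \citep{shamir2004}. That result does not settle the present question, because not every graph arises from such statistics. Standard errors satisfy the triangle inequality, so the relation of being significantly larger is transitive. We therefore give a direct reduction.

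\begin{theorem}\label{thm:hard}
Fix rational $\alpha,\eta\in(0,1)$. Given a pair $\{a,b\}$, rational estimates and a rational covariance matrix with $\|\Sigma-I\|\leq\eta$ in spectral norm, it is NP-hard to decide whether the Bergmann--Hommel procedure retains $H_{ab}$ at level $\alpha$.
\end{theorem}
\begin{proof}
Consider a directed graph with $n$ vertices and $m\geq1$ arcs, and a positive integer $K$. For a vertex set $\Gamma$, let $\operatorname{cut}(\Gamma)$ count the arcs from $\Gamma$ to its complement. Deciding whether some $\Gamma$ has $\operatorname{cut}(\Gamma)\geq K$ is NP-hard. Indeed, the unweighted maximum cut problem is NP-complete \citep{garey1976}, and each of its edges can be replaced by two opposite arcs.

\emph{Step 1: the groups.}
Put $L=3m+1$ and $\omega=6n(L+1)$. For each $c=1,\ldots,L$ and each vertex $u$, create a set of groups at position $2c$, called the cell $(c,u)$. If the $i$th arc runs from $u$ to $u'$, the cells $(3i-1,u)$ and $(3i,u')$ are heavy and contain $\omega$ groups each. Every other cell contains one group. Let $Y$ be the total number of groups in cells, and put $M=(n+1)Y^2$.

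For $c=0,\ldots,L$, create a set $A_c$ of groups at position $2c+1$, called an anchor. The anchors $A_0$ and $A_L$ contain $M-Y^2$ groups, and the others contain $M$. The total number $k_0$ of groups is polynomial in $n$ and $m$.

Mark every pair of groups lying in consecutive anchors, and every pair lying in cells $(c,u)$ and $(c+1,u)$. The positions in a marked pair differ by exactly two. Call two groups compatible if their positions differ by at most two and the pair is not marked. As before, a partition is admissible if all pairs within blocks are compatible.

\emph{Step 2: the optimal partitions.}
Maximizing $N(\pi)$ is equivalent to maximizing $Q=\sum_{B\in\pi}|B|^2=2N(\pi)+k_0$. Groups in the same cell or anchor are compatible with each other and with the same other groups. An optimal admissible partition does not separate two of them, since otherwise one could be moved into a block at least as large as its own. Different anchors are incompatible. If $\ell_c$ cell groups share the block of $A_c$, then
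\begin{equation}\label{eq:Q}
 Q=\sum_c|A_c|^2+2M\sum_c\ell_c-2Y^2(\ell_0+\ell_L)+Z.
\end{equation}
Here $Z$ is the sum of the $\ell_c^2$ and of the squared sizes of the blocks without an anchor, so $0\leq Z\leq Y^2$.

The cell $(c,u)$ is compatible with just two anchors. It can go left to $A_{c-1}$ or right to $A_c$. Sending all cells left is admissible and gives
\[
 Q\geq Q_1=\sum_c|A_c|^2+2MY-2nY^2 .
\]
If some cell joins no anchor, \eqref{eq:Q} gives $Q\leq\sum_c|A_c|^2+2M(Y-1)+Y^2<Q_1$. Thus every cell goes left or right in an optimal partition.

Such an assignment is admissible exactly when $(c+1,u)$ goes right whenever $(c,u)$ does. A vertex whose cells all go the same way contributes one to $\ell_0+\ell_L$, and any other vertex contributes two. If a vertex of the second kind exists, \eqref{eq:Q} gives $Q\leq Q_1-2Y^2+Y^2<Q_1$. An optimal partition is therefore specified by the set $\Gamma$ of vertices whose cells all go right. Every $\Gamma$ gives an admissible partition, with $Q=Q_1+\sum_c\ell_c^2$.

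Let $h_c\leq2$ be the number of heavy cells that join $A_c$. Two heavy cells share a block exactly when they belong to the same arc and that arc leaves $\Gamma$. Hence $\sum_ch_c^2=2m+2\operatorname{cut}(\Gamma)$. Also $0\leq\ell_c-\omega h_c\leq2n$, so
\[
 0\leq\sum_c\ell_c^2-2\omega^2\{m+\operatorname{cut}(\Gamma)\}\leq(L+1)(8n\omega+4n^2)<2\omega^2 .
\]
It follows that a cut of size at least $K$ exists if and only if some admissible partition has at least
\[
 N_0=\bigl\lceil\{Q_1+2\omega^2(m+K)-k_0\}/2\bigr\rceil\geq0
\]
within-block pairs.

\emph{Step 3: the testing problem.}
Put $\delta=\eta/k_0$ and $P=1+\lceil4(k_0+2)/\delta\rceil$. Add the groups $a$ and $b$ at positions $-6$ and $-4$, and $P$ further groups at position $-9$, marking no new pairs. Thus $k=k_0+2+P$. A cut of size at least $K$ now exists if and only if some admissible partition with $a\sim b$ has
\[
 N(\pi)\geq N_1=N_0+1+\binom P2 .
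\]
Let $\Sigma=I+\delta E$, where $E$ is the adjacency matrix of the marked pairs. Then $\|\Sigma-I\|\leq\delta k_0=\eta<1$, so $\Sigma$ is positive definite. Let $X_g$ be $\kappa$ times the position of $g$, where $\kappa>0$ is rational and $d=2^{1/2}\kappa$ satisfies
\begin{equation}\label{eq:level}
 (N_1-1)p(d)\leq\alpha<N_1p(d).
\end{equation}
Since $|p'|\leq1$, the solutions $d$ form an interval of length at least $\alpha/N_1^2$. A suitable $\kappa$ can therefore be found in polynomial time by bisection. Moreover $d>1$, because $N_1-1\geq\binom P2\geq6$ and $p(1)>1/6$.

Compatible pairs have $T_{gh}\leq d$, and $T_{ab}=d$. Marked pairs have $T_{gh}=d(1-\delta)^{-1/2}$, and the other incompatible pairs have $T_{gh}\geq3d/2$. Every incompatible pair thus has $T_{gh}\geq d(1+\delta/2)$.

For an inadmissible partition, the inequality $p(d+t)\leq e^{-dt}p(d)$, valid for $t\geq0$, gives $p(D_\pi)\leq e^{-\delta/2}p(d)$. Also
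\[
 N(\pi)\leq\binom k2\leq\binom P2\left(1+\frac{k_0+2}{P-1}\right)^2\leq(N_1-1)e^{\delta/2}.
\]
By \eqref{eq:level}, every inadmissible partition has $p_\pi\leq\alpha$. An admissible partition with $a\sim b$ has $D_\pi=d$, so $p_\pi>\alpha$ exactly when $N(\pi)\geq N_1$. Thus $H_{ab}$ is retained if and only if a cut of size at least $K$ exists.
\end{proof}

Theorem~\ref{thm:balanced} solves this decision problem when $\Sigma=I$. The polynomial shortcut is therefore not stable under arbitrarily small correlations, unless $\mathrm P=\mathrm{NP}$.

\section{Discussion}\label{sec:discussion}
Logical relations among pairwise hypotheses can be used in full without enumerating partitions. The shortcuts rest on two facts: the statistics are differences of points on a line, and the local null distribution depends on a partition only through its block sizes or their number. A partition can then be exchanged for a less favourable one with a simple structure. Correlations can encode constraints between individual groups that are unrelated to the observed order, and Theorem~\ref{thm:hard} exploits this. We report no power simulations, because the exact shortcuts return the same decisions as the procedures they evaluate.

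Two cases are not fully settled. First, we have not found an exact polynomial algorithm for the closure of $\Psi^{\mathit{range}}$ with estimated variance. Proposition~\ref{prop:student} gives an exact subexponential algorithm and a conservative polynomial approximation, and the closure of $\Psi^{\mathit{prod}}$ is a valid polynomial alternative. Second, we do not know the complexity of the Bergmann--Hommel procedure for independent estimates with unrestricted variances. Neither gap affects closed $F$ tests, which are exact and polynomial in every one-way layout.

\end{document}
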